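# A short construction of homotopy $L_\infty$ enhancements of moduli spaces of simple bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tu proved that the moduli space of simple holomorphic structures with fixed determinant on a vector bundle over a compact complex manifold has a homotopy $L_\infty$ enhancement. We give a short proof. Kuranishi's classical argument, run with coefficients in differential forms on simplices, exhibits every Kuranishi chart as the fibre of a Kan fibration from one common Maurer–Cartan space to a contractible space. A single lifting step then produces all transition maps and higher homotopies. The resulting enhancement lives on an ordinary open cover.

## 1. Introduction

Let $X$ be a compact complex manifold and $E$ a smooth complex vector bundle on $X$. Let $M$ be a locally universal moduli space of simple holomorphic structures on $E$ with fixed determinant. We do not assume that $X$ is Kähler, or that $M$ is reduced or Hausdorff. The definitions are recalled in §2.2 and §3.

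**Theorem.** *The space $M$ admits a homotopy $L_\infty$ enhancement. It can be chosen so that:*

1. *its hypercovering is the Čech nerve of an open cover $\{U_i\}$;*
2. *the chart over $U_i$ is the Kuranishi $L_\infty$ space with fibre the traceless Ext space $\operatorname{Ext}^*_0(\mathcal E_i,\mathcal E_i)$, for a point $\mathcal E_i\in U_i$;*
3. *all transition maps are homotopy equivalences.*

**Corollary.** *The Chevalley–Eilenberg cohomology sheaves of these charts glue to a canonical non-positively graded sheaf of algebras $\mathcal O_M^\bullet$ with $\mathcal O^0_M=\mathcal O_M$. Each graded piece is coherent. If $X$ is a Calabi–Yau threefold, the whole sheaf is coherent.*

**Previous work.** The existence statement and the corollary are due to Tu [T1, Theorem 1.4.1 and Corollary 1.4.2]. His proof is the only one I know. It has four main components:

- tree formulas and norm estimates for the transferred structure and for the morphisms $I,P$ to and from the Dolbeault algebra;
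- a homotopy between $IP$ and the identity, built from the heat kernel, with estimates on all its time derivatives;
- a normed version of Getzler's theorem that Maurer–Cartan simplicial sets are Kan;
- comparisons, up to higher homotopy, of the constructions made at different base points.

His series are shown to converge only near a base point, so he glues over a hypercovering.

Related local results are Schuhmacher's analytic decomposition theorem [Sc], the inverse function theorem of Amorim and Tu [AT], and Cheung's minimal models [Ch]. Kim [Ki] studies higher cocycle conditions for a given atlas in a different theory of $L_\infty$-Kuranishi spaces. General representability theorems are due to Porta and Yu [PY] in derived analytic geometry, and to Pardon [Pa] and Steffens [St] in derived smooth geometry. None of these results is used here.

**What is new.** Our proof needs none of the four components above. We construct neither $P$ nor a homotopy to the identity, and we estimate no power series. Their place is taken by one identity (Lemma 4) and the fibration it yields (Proposition 7). The analytic inputs are Hodge theory, Sobolev multiplication and the inverse function theorem. Only definitions are taken from [T1]. Assertion (1) strengthens Tu's theorem.

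**Sources of ideas.** Lemma 4 is Kuranishi's argument [Ku] with coefficients. For formal versions see Fukaya [F], Getzler [G1, G2] and Bandiera [B, Theorem 1.13]. Lemmas 3 and 5 are classical [Ko, Mi]. Lemma 1 is Sullivan's calculus of forms [Su], and Lemma 2 is the jet construction of [Co, T1]. The principle that charts are compatible because they represent one functor is that of the representability theorems; see especially [Pa]. We prove all these lemmas.

## 2. Charts and enhancements

A holomorphic map from a complex space $T$ to a Banach manifold is given locally by a holomorphic map on an ambient manifold. Two such maps are equal if they agree on all Artinian subspaces of $T$. By Krull's intersection theorem, a Banach-valued function then vanishes on $T$ exactly when its composites with all bounded functionals do. This is the convention of [T1, §2.2]. The Koszul sign rule is used throughout.

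### 2.1. Charts

A *chart* $K$ over a complex space $U$ consists of:

- an open set $V$ in a finite-dimensional complex vector space with coordinates $z$, and finitely many variables $\xi$ of negative degree;
- a square-zero derivation $Q$ of degree $1$ of the free graded commutative algebra $\mathcal O_K=\mathcal O_V[\xi]$;
- an isomorphism $s$ of $U$ onto the subspace of $V$ cut out by the ideal $Q(\mathcal O_K^{-1})$.

We work with germs along $s(U)$, so $V$ may be shrunk at will and charts restrict to open subsets of $U$.

For a graded Banach space $Y$, let $R_m(Y)=R_m(K;Y)$ be the space of germs of finite sums
$$f=\sum \xi^\mu\,dt^\lambda\, f_{\mu\lambda}(z,t),$$
where $f_{\mu\lambda}:V\times\Delta^m\to Y$ is smooth, and holomorphic in $z$. This is a simplicial complex of vector spaces with differential $\delta=Q+d_{\Delta^m}$. A superscript denotes total degree. Write $\bar f$ for the coefficient of the monomial $1$, and $f|_U$ for the family of maps $\bar f(\cdot,t)\circ s$, $t\in\Delta^m$. By the definition of $s$,
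$$(\delta f)|_U=0. \tag{1}$$

Suppose $Y$ is ungraded and $f\in R^0_m(Y)$. Every term of $\nu=f-\bar f$ contains some $dt$. So if $\psi$ is a Banach-valued holomorphic map defined near the values of $f|_U$, the Taylor sum
$$\psi(f)=\sum_k \tfrac1{k!}\,\psi^{(k)}(\bar f)(\nu,\dots,\nu)$$
is finite. It is defined after shrinking $V$, since $\Delta^m$ is compact. By the usual rules of calculus, this operation respects products and composites, and $\delta\psi(f)=\psi'(f)\,\delta f$.

Let $K'$ be another chart over $U$. A *substitution* $\phi$ assigns to each coordinate $w\in\{z',\xi'\}$ of $K'$ an element $\phi^*w\in R_m(K;\mathbb C)$ of the same degree, with $(\phi^*z')|_U=s'$ for all $t$. Taylor's formula extends it to $\phi^*:R_m(K';Y)\to R_m(K;Y)$. Let $\operatorname{Map}(K,K')_m$ be the set of substitutions satisfying $\delta\phi^*w=\phi^*Q'w$ for all $w$. For these, $\phi^*$ commutes with $\delta$ by the chain rule. This defines a simplicial category $\mathsf{Ch}(U)$.

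**Lemma 1.**

(a) *Compatible elements of $R_{m-1}(Y)$ on the faces of $\partial\Delta^m$, or of a horn, extend to $\Delta^m$. In particular, $R^0_\bullet(Y)$ is a contractible Kan complex.*

(b) *For each vertex $v$ there is an operator $c$ on $R_m(Y)$ with $\delta c+c\delta=1-\mathrm{ev}_v$. If $f$ vanishes on the horn $\Lambda^m_v$, so does $cf$.*

(c) *If $\delta f=0$, then $f|_U$ is independent of $t$.*

*Proof.* (a) Let $t_r$ be the barycentric coordinates, and $\pi_r$ the projection from the vertex $r$ onto the face $t_r=0$. Choose a smooth function $\chi$ with $\chi(0)=1$ that vanishes near $1$. An element $f$ on that face extends as $\chi(t_r)\pi_r^*f$. If $f$ vanishes on the intersection with another face, the extension vanishes on that other face. So we can correct one face at a time.

(b) Take the Poincaré homotopy operator of the linear contraction of $\Delta^m$ to $v$. It anticommutes with $Q$, and the contraction preserves every face containing $v$.

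(c) We have $f-\mathrm{ev}_vf=\delta cf$. Apply (1). ∎

### 2.2. Tu's definitions

We recall [T1, §§3.3, 3.4, 4.4, 4.5]. An *$L_\infty$ space* is a triple $(V,\mathfrak g,\nabla)$. Here $\mathfrak g=T_V[-1]\oplus\mathfrak g_2[-2]\oplus\cdots$ is a finite-rank bundle of curved $L_\infty$ algebras on a complex manifold $V$, with Chevalley–Eilenberg algebra $(C^*\mathfrak g,Q_{\mathfrak g})$. The flat connection $\nabla$ on $C^*\mathfrak g=\hat S(\Omega_V\oplus\cdots)$ preserves degrees, is a derivation and commutes with $Q_{\mathfrak g}$. Its component $\Omega_V\to\Omega_V\otimes1$ is the identity.

Such a space is an *enhancement* of $U$, via $s:U\to V$, if the augmentation
$$(\Omega_V^*\otimes C^*\mathfrak g,\;Q_{\mathfrak g}+\nabla)\longrightarrow s_*\mathcal O_U$$
is a chain map and induces an isomorphism on $\mathcal H^0$. The cohomology of the source is the *Chevalley–Eilenberg cohomology*.

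An $m$-simplex of morphisms consists of a smooth map $\rho:V\times\Delta^m\to V'$, holomorphic along $V$, and an $L_\infty$ morphism $\mathfrak g\to\rho^*\mathfrak g'\otimes\Omega^*_{\Delta^m}$ compatible with the pulled-back connections. In other words, the dual algebra map $\rho^\sharp$, extended to forms on $V\times\Delta^m$, commutes with the total differentials. The simplex is *over $U$* if $\rho(\cdot,t)\circ s=s'$ for all $t$.

Given a hypercovering $\{U_\alpha\}$ of $M$, a *homotopy $L_\infty$ enhancement* assigns to each $k$-simplex $\alpha$ a $k$-simplex $\Phi(\alpha)$ in the simplicial nerve of the category of enhancements of $U_\alpha$ and morphisms over $U_\alpha$. It must respect faces and degeneracies:
$$\partial_r\Phi(\alpha)=\Phi(\partial_r\alpha)|_{U_\alpha},\qquad \sigma_r\Phi(\alpha)=\Phi(\sigma_r\alpha)\qquad(0\le r\le k). \tag{2}$$
We need only the Čech hypercovering of an open cover. Its simplices are the tuples $\alpha=(i_0,\dots,i_k)$ with $U_\alpha=\bigcap_r U_{i_r}\neq\emptyset$.

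**Lemma 2.** *Taylor expansion defines a simplicial functor from $\mathsf{Ch}(U)$ to germs of enhancements of $U$, compatible with restriction. The Chevalley–Eilenberg cohomology of the image of $K$ is naturally $\mathcal H^*(\mathcal O_K,Q)$.*

*Proof.* Let $y_r$ denote the generator $-dz_r$ of $\hat S(\Omega_V)$. Put
$$C^*\mathfrak g=\mathcal O_V[[y]][\xi],\qquad \nabla=\sum_r dz_r(\partial_{z_r}-\partial_{y_r}),\qquad Jf=f(z+y,\xi).$$
Define $Q_{\mathfrak g}y=0$ and $Q_{\mathfrak g}\xi=J(Q\xi)$. Then $\nabla J=0$ and $Q_{\mathfrak g}J=JQ$. Hence $Q_{\mathfrak g}^2$ and $[\nabla,Q_{\mathfrak g}]$ vanish on generators, and we have an $L_\infty$ space.

The automorphism $f(z,y)\mapsto f(z+y,y)$ identifies $\nabla$ with the Koszul differential $-\sum dz_r\partial_{y_r}$. So $(\Omega^*_V\otimes C^*\mathfrak g,\nabla)$ is a finite resolution of $J(\mathcal O_K)$, and $J$ is a quasi-isomorphism to the total complex. The augmentation kills $y$, $\xi$, $dz$ and $Q(\mathcal O_K^{-1})$. It is therefore a chain map, and its composite with $J$ is the quotient map $\mathcal O_K\to s_*\mathcal O_U$. So we have an enhancement.

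For $\phi\in\operatorname{Map}(K,K')_m$, put
$$\rho=\overline{\phi^*z'},\qquad \rho^\sharp y'=J(\phi^*z')-\rho,\qquad \rho^\sharp\xi'=J(\phi^*\xi').$$
For degree reasons, the last two expressions lie in the ideal $(y,\xi)$. Taylor's formula gives $\rho^\sharp J'=J\phi^*$. The total differentials send $J'f$ to $J'Q'f$ and $Jf$ to $J\delta f$. Thus $\rho^\sharp$ commutes with them on $J'z'$ and $J'\xi'$, which are topological generators over the forms on $V\times\Delta^m$. The identity $\rho^\sharp J'=J\phi^*$ determines $\rho^\sharp$, so composition and the simplicial operators are preserved. ∎

It therefore suffices to construct $\Phi(\alpha)$ in the nerve of $\mathsf{Ch}(U_\alpha)$.

Working with germs, as in [T2], loses nothing. Each $\Phi(\alpha)$ consists of finitely many maps from earlier to later vertices, subject to finitely many equations. To get representatives, induct on the dimension of a nondegenerate $\alpha$. Choose the neighbourhoods of $U_\alpha$ at the vertices $k,k-1,\dots,0$ in that order, inside those chosen for the faces. Take them small enough that each maps into the later ones and all the equations hold. Degenerate simplices inherit these choices.

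## 3. Slices

Since we consider simple bundles, we may assume that $X$ is connected, of dimension $n$. Fix $l>2n$ and put
$$L^q=W^{l-q,2}(\Lambda^{0,q}\otimes\operatorname{End}_0E),\qquad 0\le q\le n.$$
The Sobolev space $W^{k,2}$ is a Banach algebra for $k>n$, so $L$ is a Banach graded Lie algebra.

Let $\mathcal A$ be the set of $W^{l-1,2}$ semiconnections on $E$ whose induced operator on $\det E$ is $W^{l,2}$-gauge equivalent to the fixed one. We regard it as a Banach manifold, namely a disjoint union of affine spaces over $L^1\oplus\bar\partial W^{l,2}(X)$. The complex Banach Lie group $G=W^{l,2}(\operatorname{Aut}E)/\mathbb C^*$ acts holomorphically on $\mathcal A$ and on $L$ by conjugation. (If the operator on $\det E$ is prescribed exactly, omit the second summand and use automorphisms of constant determinant.)

A *family* over $T$ is a holomorphic map $T\to\mathcal A$ that is integrable and smooth along $X$. Two families are *isomorphic* if they differ locally by a holomorphic map $T\to G$. Such a map is smooth along $X$ by elliptic regularity. The hypothesis on $M$ means that it is covered by open sets carrying families of simple structures, which are isomorphic on overlaps and are universal deformations at every point.

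An index $i$ will stand for a point of $M$, a smooth operator $\bar\partial_i$ representing it, and Hermitian metrics on $X$ and $E$. We often omit $i$ from the notation. Put $\mathcal E_i=(E,\bar\partial_i)$ and $d=[\bar\partial_i,\cdot]$.

Hodge theory provides two bounded operators on $L$: the harmonic projection $p$, and the composite $h$ of $d^*$ with the Green operator. The operator $h$ gains one derivative, and
$$dh+hd=1-p,\qquad h^2=hp=ph=dp=pd=0.$$
The space $H=pL\cong\operatorname{Ext}_0^*(\mathcal E_i,\mathcal E_i)$ is finite-dimensional, and $H^0=0$ by simplicity. Define
$$S=\ker(h|_{L^1})\oplus L^{\ge2},\qquad C=S\cap\ker h\cap\ker p,\qquad \Psi(a)=a+\tfrac12h[a,a].$$
Then $S$ is a dg Lie subalgebra in degrees $\geq1$. It contains $H$, and $hS\subset C$.

**Lemma 3.** *If $O\subset S^1$ is a sufficiently small ball about $0$, then:*

(a) *$\Psi$ maps $O$ biholomorphically onto an open subset of $S^1$, and $1+h[b,\cdot]$ is invertible on every $S^q$ for $b\in O$;*

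(b) *the map $G\times O\to\mathcal A$, $(g,b)\mapsto g(\bar\partial_i+b)g^{-1}$, is an open embedding.*

*Proof.* Part (a) follows from the inverse function theorem and the Neumann series.

The derivative of the map in (b) at $(1,0)$ is $(\gamma,b)\mapsto b-d\gamma$. It is invertible because $L^1=dL^0\oplus S^1$ and the only holomorphic endomorphisms are scalars. So the map is an open embedding on $G'\times O$ for some neighbourhood $G'$ of $1$. By equivariance it is a local biholomorphism on $G\times O$.

For injectivity, suppose $g(\bar\partial_i+b)=(\bar\partial_i+b')g$, and scale $g$ to have $W^{l,2}$-norm $1$. Then $dg=gb-b'g$, and the elliptic estimate gives
$$\operatorname{dist}(g,\mathbb C\cdot\mathrm{id})\le \mathrm{const}\cdot\|dg\|_{W^{l-1,2}}\le\mathrm{const}\cdot(\|b\|+\|b'\|).$$
After shrinking $O$, this forces $g\in G'$. Hence $g=1$ in $G$ and $b=b'$. ∎

Put $B=H^1\cap\Psi(O)$ and $A=\Psi^{-1}|_B:B\to O$.

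## 4. Kuranishi's argument with coefficients

Let $K$ be any chart, and put $D=\delta+d$ on $R_m(S)$. Since $h$ anticommutes with $\delta$, we still have $Dh+hD=1-p$. For $a\in R^1_m(S)$, put
$$F(a)=Da+\tfrac12[a,a].$$
The homotopy formula and the Jacobi identity give
$$\Psi(a)=pa+Dha+hF(a), \tag{3}$$
$$DF(a)+[a,F(a)]=\delta^2a. \tag{4}$$
Of course $\delta^2=0$. We retain this term because we will use (4) once before $Q^2=0$ is known.

A subscript $q$ denotes the component with values in $S^q$. The coefficients of $a_1$ have degree $0$, so holomorphic maps can be applied to $a_1$ as in §2.1. Call $a$ *small* if $a_1|_U$ takes values in $O$.

**Lemma 4.** *Let $x\in R^1_m(H)$ and $u\in R^0_m(C)$, and suppose $x_1|_U$ takes values in $B$.*

(a) *There is a unique small $a=a(x,u)$ with $\Psi(a)=x+Du$. The component $a_q$ depends only on $u$ and $x_1,\dots,x_q$. Moreover $a_1|_U=A\circ x_1|_U$, $pa=x$ and $ha=u$.*

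(b) *Put $e=pF(a)=\delta x+\frac12p[a,a]$. Then*
$$F(a)+h[a,F(a)]=e.$$
*If $e_1=\dots=e_q=0$, then $F(a)_1=\dots=F(a)_q=0$.*

(c) *Every small $a$ with $F(a)=0$ equals $a(pa,ha)$.*

*Proof.* (a) In components, the equation reads
$$\Psi(a_1)=x_1+\delta u_1,\qquad (1+h[a_1,\cdot])\,a_q=x_q+(Du)_q-\tfrac12\sum_{r=2}^{q-1}h[a_r,a_{q+1-r}]\quad(q\ge2).$$
By (1) and Lemma 3(a), these equations have a unique small solution. We apply $\Psi^{-1}$ to the first. We then solve the others in turn, using the holomorphic function $b\mapsto(1+h[b,\cdot])^{-1}$ evaluated at $a_1$. This also gives the stated dependence and the formula for $a_1|_U$. Applying $p$ and $h$ to $\Psi(a)=x+Du$ gives $pa=x$ and $ha=hDu=u$.

(b) Write $F=F(a)$. By (a) and (3), $hF=0$. Hence, by (4),
$$F=pF+hDF=e-h[a,F]+\delta^2u,$$
and $\delta^2u=0$. The $q$-th component of $F+h[a,F]$ is $(1+h[a_1,\cdot])F_q$ plus terms linear in $F_1,\dots,F_{q-1}$. The last assertion follows by induction.

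(c) By (3), $\Psi(a)=pa+Dha$. By (1), $(pa_1)|_U=\Psi(a_1|_U)$ takes values in $B$. Now use uniqueness. ∎

**The Kuranishi chart.** Choose a homogeneous basis $\eta_r$ of $H$ and variables $w_r$ of degree $1-|\eta_r|$. Those of degree $0$ are the coordinates $z$ on $B$, and we call the others $\xi$. With coefficients in $\mathcal O_B[\xi]$, put
$$\mathbf x=\sum_r w_r\eta_r,\qquad \mathbf a=\Psi^{-1}(\mathbf x).$$
The recursion in Lemma 4(a) defines $\mathbf a$ over all of $B$, without reference to a differential. Define an $\mathcal O_B$-linear derivation $Q$ by
$$Q\mathbf x=-\tfrac12p[\mathbf a,\mathbf a].$$
When $u=0$, the proof of Lemma 4(b) does not use $Q^2=0$. It therefore gives
$$F(\mathbf a)=0. \tag{5}$$
Now (4) gives $Q^2\mathbf a=0$. Applying $p$ gives $Q^2\mathbf x=0$, so $Q^2=0$. Since $\mathbf a_1=A(z)$, the subspace cut out by $Q$ is the Kuranishi space
$$Z=\{z\in B: p[A(z),A(z)]=0\}.$$

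**Lemma 5.** *There are an open neighbourhood $U_i$ of $\mathcal E_i$ in $M$ and an open embedding $s_i:U_i\to Z$ such that $\bar\partial_i+A\circ s_i$ is isomorphic to the universal family.*

*Proof.* It suffices to show that $\bar\partial_i+A$ is a universal deformation over $(Z,0)$. The $S^2$-component of (5) is $dA+\frac12[A,A]=-Q\mathbf a_2$, which vanishes on $Z$. The equation $A=z-\frac12h[A,A]$ shows inductively that $A$ is holomorphic in every Sobolev norm. So $\bar\partial_i+A$ is a family over $Z$.

By Lemma 3(b), any deformation of $\bar\partial_i$ over a germ $T$ is isomorphic to $\bar\partial_i+b$ for a unique $b:T\to O$. Integrability and $hb=0$ give $\Psi(b)=pb$ and $p[b,b]=0$. Thus $pb$ maps $T$ to $Z$, and $b=A\circ pb$. This classifying map is unique because $pA=\mathrm{id}$. ∎

We obtain a chart $K_i=(\mathcal O_B[\xi],Q,s_i)$ over $U_i$, as a germ along $s_i(U_i)$. We write $\mathbf a_i$ for its element $\mathbf a$.

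Iterating $\mathbf a=\mathbf x-\frac12h[\mathbf a,\mathbf a]$ expresses the Taylor coefficients of $Q$ at $0$ as the usual sums over binary trees. Up to sign conventions, they are therefore the transferred brackets on $\operatorname{Ext}^*_0(\mathcal E_i,\mathcal E_i)$. So Lemma 2 turns $K_i$ into the Kuranishi $L_\infty$ space of [T1, §§3.2–3.3].

## 5. The fibration

For a chart $K$ over an open set $U\subset U_i$, define a simplicial set by
$$\mathcal M_i(K)_m=\{a\in R^1_m(K;S_i):\ F(a)=0,\ \ a_1|_U=A_i\circ s_i\text{ for all }t\}.$$
It is a contravariant simplicial functor of $K$, via $(\phi,a)\mapsto\phi^*a$. By (5), $\mathbf a_i\in\mathcal M_i(K_i)_0$.

**Lemma 6.** *For $U\subset U_i\cap U_j$ there are isomorphisms $\tau_{ji}:\mathcal M_i(K)\to\mathcal M_j(K)$, natural in $K$ and compatible with restriction. They satisfy $\tau_{ii}=\mathrm{id}$ and $\tau_{kj}\tau_{ji}=\tau_{ki}$.*

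*Proof.* Consider the open set of $b\in O_i$ for which the orbit of $\bar\partial_i+b$ meets $\bar\partial_j+O_j$. On it, Lemma 3(b) gives unique holomorphic maps $g_{ji}$ to $G$ and $\tau_{ji}$ to $O_j$ with
$$\bar\partial_j+\tau_{ji}(b)=g_{ji}(b)\,(\bar\partial_i+b)\,g_{ji}(b)^{-1}.$$
Uniqueness gives $g_{ii}=1$ and $g_{kj}(\tau_{ji}b)\,g_{ji}(b)=g_{ki}(b)$. By Lemma 5 and uniqueness, $\tau_{ji}\circ A_i\circ s_i$ is defined on $U_i\cap U_j$ and equals $A_j\circ s_j$.

For $a\in\mathcal M_i(K)_m$, put $g=g_{ji}(a_1)$ and
$$\tau_{ji}(a)=\tau_{ji}(a_1)+\sum_{q\ge2}g\,a_q\,g^{-1}.$$
Here we lift $g_{ji}$ locally to $\operatorname{Aut}E$; the result does not depend on the lift. Since $\delta a_1=F(a)_1=0$, the chain rule gives $\delta g=0$. Therefore
$$\delta+\bar\partial_j+\tau_{ji}(a)=g\,(\delta+\bar\partial_i+a)\,g^{-1}.$$
Squaring gives $F(\tau_{ji}a)=gF(a)g^{-1}=0$. So $\tau_{ji}(a)\in\mathcal M_j(K)_m$. The formula commutes with substitutions, simplicial operators and restriction. The cocycle identities follow from those for $g_{ji}$. ∎

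We use these isomorphisms to identify all the $\mathcal M_i(K)$, and write $\mathcal M(K)$. The next proposition compares this one functor with each Kuranishi chart.

**Proposition 7.** *Let $K$ be a chart over $U\subset U_i$. The map*
$$h_i:\mathcal M(K)\longrightarrow R^0_\bullet(K;C_i)$$
*is a Kan fibration. The map $\phi\mapsto\phi^*\mathbf a_i$ identifies $\operatorname{Map}(K,K_i)$ with its fibre over $0$.*

*Proof.* By Lemma 4, simplices of $\mathcal M(K)$ correspond to pairs $(x,u)$ such that
$$x_1|_U=s_i,\qquad e=\delta x+\tfrac12p[a,a]=0,\qquad\text{where } a=a(x,u).$$
The map $h_i$ sends $(x,u)$ to $u$.

An element $x$ with $x_1|_U=s_i$ is the same thing as a substitution $\phi$, via $x=\phi^*\mathbf x$. Uniqueness in Lemma 4(a) gives $a(x,0)=\phi^*\mathbf a_i$. So for $u=0$ the equation $e=0$ says $\delta\phi^*\mathbf x=\phi^*Q\mathbf x$. This identifies the fibre.

Now suppose that a solution $(x,u)$ is given on a horn $\Lambda^m_v$, and that $u$ has been extended to $\Delta^m$. Extend $x$ arbitrarily by Lemma 1(a). For $q=1,\dots,n$ in turn, we arrange $e_q=0$ by the replacement
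$$x_q\longmapsto x_q-c\,e_q .$$
Since $e_q$ vanishes on the horn, Lemma 1(b) shows that this does not change $x$ there. It also shows that $\delta c\,e_q=e_q$ whenever $\delta e_q=0$.

For $q=1$ we have $e_1=\delta x_1$, which does not involve $a$ and is closed. After the replacement, $\delta x_1=0$. So $x_1|_U=s_i$ on all of $\Delta^m$ by Lemma 1(c), and $a=a(x,u)$ is defined.

Let $q\geq2$ and suppose $e_1=\dots=e_{q-1}=0$. Then $F(a)_r=0$ for $r<q$, by Lemma 4(b). The $S^q$-component of (4) now reads $\delta F(a)_q=0$, so $\delta e_q=0$. The replacement leaves $a_1,\dots,a_{q-1}$ unchanged. Hence it leaves $e_1,\dots,e_{q-1}$ and $[a,a]_q$ unchanged. It therefore changes $e_q$ to $e_q-\delta c\,e_q=0$. ∎

## 6. Gluing

We use two standard facts.

- A $k$-simplex of the simplicial nerve $N\mathcal C$ is a simplicial functor $\mathfrak C[\Delta^k]\to\mathcal C$. The objects of $\mathfrak C[\Delta^k]$ are $0,\dots,k$. For $r<r'$, the mapping space $\mathfrak C(r,r')$ is the nerve of the poset of subsets $\Sigma\subset\{r,\dots,r'\}$ containing both endpoints. It is a cube, and composition is union [L, §1.1.5].
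- A Kan fibration has the right lifting property for $(P'\times\Delta^1)\cup(P\times\{0\})\subset P\times\Delta^1$, for every inclusion of simplicial sets $P'\subset P$ [GJ, §I.4].

For $U$ contained in some $U_i$, form $\mathsf{Ch}^+(U)$ by adjoining one object $\mathcal M$ to $\mathsf{Ch}(U)$. Put $\operatorname{Map}(K,\mathcal M)=\mathcal M(K)$, and let the identity be the only map out of $\mathcal M$.

**Lemma 8.** *Let $k\ge1$ and $U\subset U_j$. Consider a horn $\Lambda^{k+1}_{k+1}\to N\mathsf{Ch}^+(U)$ whose vertices $0,\dots,k$ are charts and whose last edge is $\mathbf a_j:K_j\to\mathcal M$. It has a filler.*

*Proof.* Let $K$ be the vertex $0$. Write $\square=\mathfrak C(0,k)=(\Delta^1)^{k-1}$. Then $\mathfrak C(0,k+1)=\square\times\Delta^1$, where the last coordinate is $1$ when $k\in\Sigma$. Every other mapping space lies in the face $\partial_0$ or $\partial_k$, which the horn provides. So we must construct maps
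$$\phi:\square\to\operatorname{Map}(K,K_j),\qquad a:\square\times\Delta^1\to\mathcal M(K).$$

The horn prescribes these maps on the facets $r\notin\Sigma$, through its faces $\partial_r$. It also prescribes them on the facets $r\in\Sigma$ with $0<r<k$, through composition. Thus $\phi$ is given on $\partial\square$, and $a$ is given on
$$(\partial\square\times\Delta^1)\cup(\square\times\{0\}).$$
The only remaining condition is compatibility with composition at the vertex $k$:
$$a|_{\square\times\{1\}}=\phi^*\mathbf a_j .$$
The given data satisfy this condition on $\partial\square\times\{1\}$.

In particular, $h_ja$ vanishes on $\partial\square\times\{1\}$. Extend $h_ja$ by zero to $\square\times\{1\}$, and then to the whole cube by Lemma 1(a). By Proposition 7, this extension lifts to an extension of $a$. On $\square\times\{1\}$ the lift lies in the fibre over $0$. So it equals $\phi^*\mathbf a_j$ there for a unique $\phi$, and uniqueness shows that $\phi$ has the prescribed boundary values. ∎

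**Proof of the Theorem.** Choose any set of indices $i$ such that the $U_i$ cover $M$. For each Čech simplex $\alpha=(i_0,\dots,i_k)$ we construct a $(k+1)$-simplex $\widehat\Phi(\alpha)$ of $N\mathsf{Ch}^+(U_\alpha)$. It will have vertices $K_{i_0},\dots,K_{i_k},\mathcal M$ and satisfy (2) for $0\le r\le k$.

Put $\widehat\Phi(i)=\mathbf a_i$, and proceed by induction on $k$.

If $\alpha=\sigma_r\beta$ is degenerate, then $U_\alpha=U_\beta$, and we put $\widehat\Phi(\alpha)=\sigma_r\widehat\Phi(\beta)$. By the simplicial identities and the induction hypothesis, this is well defined and has the required faces.

If $\alpha$ is nondegenerate, the simplices $\widehat\Phi(\partial_r\alpha)|_{U_\alpha}$ for $0\le r\le k$ form a horn with last edge $\mathbf a_{i_k}$. Let $\widehat\Phi(\alpha)$ be a filler, which exists by Lemma 8.

Now delete the last vertex:
$$\Phi(\alpha)=\partial_{k+1}\widehat\Phi(\alpha)\in N\mathsf{Ch}(U_\alpha)_k .$$
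These simplices satisfy (2). By Lemma 2 they give a homotopy $L_\infty$ enhancement of $M$. Assertions (1) and (2) of the theorem hold by construction.

The triangle $(i,j,i)$ has the degenerate edge $(i,i)$ as a face. So $\Phi(i,j,i)$ is a homotopy between the identity and $\Phi(j,i)\circ\Phi(i,j)$. Exchanging $i$ and $j$ proves assertion (3). ∎

**Proof of the Corollary.** By Lemma 2, the sheaves in question are $s_i^{-1}\mathcal H^*(\mathcal O_{K_i},Q)$. Each $\mathcal O_{K_i}^{-k}$ is a finite free module over the functions on the base, and $Q$ is linear over these functions. So each cohomology sheaf is coherent over $\mathcal H^0=\mathcal O_{U_i}$.

Maps of charts induce maps of these sheaves of algebras. The two ends of a $1$-simplex $\phi$ induce the same map, because $\int_{\Delta^1}\phi^*$ is a chain homotopy. The triangles $\Phi(i,j,k)$ therefore give the cocycle condition, and the sheaves glue.

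The gluing maps do not depend on the fillers. Indeed, two choices of $\widehat\Phi(i,j)$, together with $\sigma_0\mathbf a_j$, form a horn with vertices $K_i,K_j,K_j,\mathcal M$. By Lemma 8, the two transition maps are homotopic. Applying the construction to the union of two sets of indices shows that the sheaf does not depend on the charts or the metrics. Increasing $l$ only shrinks the charts, and a filler for the larger $l$ is also one for the smaller. So $\mathcal O_M^\bullet$ is canonical.

On a Calabi–Yau threefold, Serre duality gives $H^3\cong(H^0)^\vee=0$. All the variables $\xi$ then have degree $-1$. So $\mathcal O_{K_i}$ is an exterior algebra of finite rank, and its total cohomology is coherent. ∎
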